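\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbf G}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\s{{\mathfrak s}}
\def\t{{\mathfrak t}}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\Y{\widehat Y}
\def\B{\widehat B}
\def\lg{\langle}
\def\rg{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newenvironment{remarks}{\par\medskip\noindent{\bf Remarks.}}{\par\medskip}
\newenvironment{question}{\par\medskip\noindent{\bf Question:}}{\par\medskip}

\title{Closed Reeb orbits and local torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
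We study Reeb flows on closed manifolds of any dimension that commute with a
torus action defined only up to monodromy. For every monodromy group, we prove
that some orbit of the torus is invariant under the flow. As a consequence, the
Weinstein conjecture holds for an open and dense set of invariant contact forms.

We then consider completely integrable flows. Suppose that the Zariski closure
of the monodromy is semisimple and satisfies a closed-orbit condition, as
happens for the special linear, symplectic and orthogonal groups and for the
adjoint representations of simple groups. We prove that every real-analytic
invariant contact form has a dense set of closed orbits, with no twist
hypothesis. The Weinstein conjecture for arbitrary smooth invariant forms is
not settled here.
\end{abstract}

\maketitle

\section{Introduction}

The Weinstein conjecture \cite{We} predicts that every Reeb flow on a closed
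contact manifold has a closed orbit. Viterbo \cite{Vit} proved it for
hypersurfaces in $\R^{2n}$, and Taubes \cite{Ta} proved it in dimension three.
Hofer and Zehnder \cite{HZ} showed that it holds for hypersurfaces in any
symplectic manifold on whose relatively compact open sets their capacity is
finite. In higher dimensions the general case is open.

Circle actions are one source of periodic orbits. Macarini \cite{Mac} asked
whether a free Hamiltonian circle action bounds the Hofer--Zehnder capacity, and
studied actions defined on open subsets. Torus actions are also the classical
way to \emph{avoid} periodic orbits. In the examples of Zehnder \cite{Zeh} and
Herman \cite{Her}, every level in an interval of energies carries an irrational
linear flow, which is possible because the symplectic form has incommensurable
periods.

A contact form has no such periods. If it is invariant under a global circle
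action, then an extremum of the moment map lies on a closed Reeb orbit. See
\cite{Fi} for related statements about contact foliations. This argument breaks
down when the action has monodromy, because the components of the moment map are
then multivalued and in general unbounded. Moreover, monodromy produces irrational
directions of its own, such as the eigenspaces of an integer matrix.

The following notion is a case of the pure $F$-structures of Cheeger and Gromov
\cite{CG}. Write $T=\R^k/\Z^k$, $\t=\R^k$ and $V=\t^*$.

\begin{definition}
A \emph{local torus action} of rank $k\ge1$ on a closed connected manifold $Y$
consists of a connected regular covering $\Y\to Y$, whose deck group is a
subgroup $\Ga\subset GL(k,\Z)$, and an effective action of $T$ on $\Y$ such that
$$\ga(\tau\cdot y)=(\ga\tau)\cdot\ga(y)\qquad(\ga\in\Ga,\ \tau\in T).$$
We call $\Ga$ the \emph{monodromy}. A contact form on $Y$ is \emph{invariant} if
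its lift is $T$-invariant. An \emph{orbit} of the local action is the image in
$Y$ of a $T$-orbit.
\end{definition}

\begin{question}
Does every contact form invariant under a local torus action have a closed Reeb
orbit?
\end{question}

Our first theorem gives a quasi-periodic orbit, with no hypothesis on the
monodromy, the rank or the isotropy groups.

\begin{theorem}\label{thmA}
Let $\al$ be a contact form on a closed connected manifold, invariant under a
local torus action. Then there are $y\in\Y$ and $\eta\in\t$ such that the Reeb
field coincides along $T\cdot y$ with the vector field generated by $\eta$.
\end{theorem}

\begin{corollary}
In dimension at least three, a Reeb flow with a local torus symmetry is neither
minimal nor uniquely ergodic.
\end{corollary}

Indeed, $\al$ is constant on each generator along a $T$-orbit, so $d\al$
vanishes on the orbit. The orbit in Theorem \ref{thmA} is therefore a compact
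invariant set of positive codimension. It supports an invariant probability
measure different from the normalized contact volume.

We also obtain a positive answer to the question for generic forms.

\begin{theorem}\label{thmB}
Fix a local torus action on a closed connected manifold. In the space of
invariant contact forms with the $C^\infty$ topology, there is an open and dense
subset all of whose elements have a closed Reeb orbit.
\end{theorem}

To treat an individual form we turn to the completely integrable case.

\begin{definition}
An invariant contact form is \emph{integrable} if $\dim Y=2k-1$ and $T$ acts
freely on $\Y$. It is \emph{analytic} if the manifold, the action and the form
are real-analytic.
\end{definition}

Such forms arise from closed real projective manifolds with integral holonomy.
Suppose that $\Ga\subset GL(k,\Z)$ acts freely, properly and cocompactly on a
connected manifold $\B$ of dimension $k-1$. Let $\mu:\B\to V$ be an equivariant
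immersion transverse to the radial field. Then $\lg\mu,d\theta\rg$ is an
integrable contact form on $(T\times\B)/\Ga$. For instance, one can use the
convex projective surfaces whose holonomy is Zariski dense in $SL(3,\R)$ and
contained in $SL(3,\Z)$; see \cite{LRT}.

The Reeb flow of an integrable form is linear on each torus. A closed orbit
exists exactly when one of these linear flows has rational direction. This is
not automatic, even locally in the presence of a large monodromy group.

For example, let $q$ be a quadratic form in at least three variables over a real
quadratic field, definite at the first real place and indefinite at the second.
Restriction of scalars gives a decomposition $V=V_1\oplus V_2$. The cylinder
$$\{m_1+m_2\in V_1\oplus V_2:\ q(m_1)=1\}$$
is invariant under an infinite arithmetic group, and none of its normal
directions is rational. A closed manifold modelled on this cylinder would
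disprove the Weinstein conjecture. Our main theorem excludes it, together with
all analytic examples that have comparable monodromy.

\begin{definition}
Let $\mathbf N\subset GL_k$ be a connected semisimple group defined over $\Q$.
Write $N=\mathbf N(\R)^0$, with Lie algebra $\n$. We say that $\mathbf N$ has
\emph{closed conormal orbits} if, for all $m$ in a nonempty Zariski open subset
of $V$, every $\eta\in\t$ that annihilates $\n m$ has closed orbit $N\eta$.
\end{definition}

\begin{theorem}\label{thmC}
Let $\al$ be an analytic integrable contact form on a closed connected manifold
$Y$. Let $\G$ be the identity component of the Zariski closure of its monodromy.
Suppose that $\G$ is semisimple and that every connected normal $\Q$-subgroup of
$\G$ has closed conormal orbits. Then the closed Reeb orbits of $\al$ are dense
in $Y$.
\end{theorem}

\begin{corollary}\label{corC}
The conclusion of Theorem \ref{thmC} holds if $\G$ is almost $\Q$-simple and its
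representation on $V$ is the restriction of scalars, from a number field, of one
of the following:
\begin{itemize}
\item the standard representation of a special linear or symplectic group;
\item the standard representation of a special orthogonal group in at least
three variables;
\item an adjoint representation.
\end{itemize}
In particular, it holds whenever the monodromy is Zariski dense in $SL(k,\R)$.
\end{corollary}

To see this, note that the trivial group has closed conormal orbits, and that
for $\G$ itself the condition can be checked at each archimedean place. In the
first case a generic orbit is open, so $\eta=0$. In the second, $\eta$ corresponds to a
multiple of a non-isotropic vector. In the third, $\eta$ commutes with a regular
semisimple element and is therefore semisimple. All these vectors have closed
orbits.

\begin{remarks}
\begin{itemize}
\item Density fails for smooth forms. When $k\ge2$, a $C^1$-small change makes
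$\mu$ take values, on a small ball, in a hyperplane with irrational normal.
There are no closed orbits over that ball.

\item Theorem \ref{thmC} cannot be proved by arguing on one invariant torus. Let
$A\in SL(2,\Z)$ have an eigenvalue $\lambda>1$, and let $v\in V$ be a corresponding
eigenvector. Then $(T\times\R_{>0}v)/\lg A\rg$ is a closed hypersurface of an
exact symplectic manifold. Its characteristic flow is linear on every torus, but
it has no closed orbit. It is not of contact type.

\item These results fall short of the main problems in the subject. They do not
prove the Weinstein conjecture, they give no bound for the Hofer--Zehnder
capacity, and they answer the question above only generically and in the cases
covered by Theorem \ref{thmC}.
\end{itemize}
\end{remarks}

The idea behind Theorem \ref{thmA} is to maximize the moment map along a rational
ray. The monodromy orbit of a lattice point is discrete, so this maximum exists
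even when the moment map is unbounded.

For Theorem \ref{thmC}, we study a fibre of the frequency map. The moment map
sends it onto an open piece of an affine subspace. An o-minimality argument
shows that the monodromy met along the fibre lies in finitely many cosets of a
group of symmetries of the moment hypersurface. The closed-orbit condition then
makes a radial vector field on the fibre complete. This forces the affine
subspace to be tangent to the orbits of the symmetry group, and a dimension count
produces rational frequencies.

Two of these steps adapt known ideas. Obtaining continuous symmetries from the
recurrence of a rigid structure is the principle behind Gromov's open-dense orbit
theorem \cite{Gro}. The use of invariant polynomials as an obstruction on compact
affine manifolds goes back to Goldman and Hirsch \cite{GH}.

\section{Proof of Theorem \ref{thmA}}

We write $\al$ and $R$ also for the lifts to $\Y$ of the contact form and its
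Reeb field. Let $\eta_Y$ be the vector field generated by $\eta\in\t$. The moment
map $\mu:\Y\to V$ is defined by
$$\mu_\eta:=\lg\mu,\eta\rg=\al(\eta_Y).$$
It is $T$-invariant and $\Ga$-equivariant, where $\Ga$ acts on $V$ by the dual
representation. Cartan's formula gives
\begin{equation}\label{cartan}
i_{\eta_Y}d\al=-d\mu_\eta .
\end{equation}

Given $y\in\Y$, let $\s\subset\t$ be its isotropy algebra. This is a rational
subspace, and we denote its annihilator by $\s^\perp\subset V$. Let $F$ be the
component through $y$ of the common zero set of the fields generated by $\s$. It
is a $T$-invariant submanifold, and $\mu(F)\subset\s^\perp$.

\begin{lemma}\label{moment}
If $d(\mu_\eta|_F)(y)=0$, then $\eta_Y(y)=\mu_\eta(y)R(y)$. Moreover, the map
$$\R_{>0}\times F\to\s^\perp,\qquad(c,z)\mapsto c\,\mu(z),$$
is a submersion at $(1,y)$.
\end{lemma}

\begin{proof}
The torus $\exp\s$ fixes $R(y)$ and acts symplectically on $\ker\al_y$. The fixed
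subspace of a compact group of linear symplectic maps is symplectic. Hence
$T_yF$ contains $R(y)$, and the kernel of $d\al|_{T_yF}$ is $\R R(y)$. Since
$\eta_Y(y)\in T_yF$, the first assertion follows from \eqref{cartan}.

Suppose that $\eta$ annihilates the image of the differential of the displayed
map. Then $\mu_\eta(y)=0$ and $d(\mu_\eta|_F)(y)=0$. By the first assertion
$\eta_Y(y)=0$, so $\eta\in\s$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Lemma \ref{moment} at a point with $\s\ne\t$. The cone $\R_{>0}\mu(\Y)$
contains an open subset of the nonzero rational subspace $\s^\perp$. There are
therefore a nonzero integral vector $\nu\in V$ and a number $c_0>0$ such that
$c_0\nu\in\mu(\Y)$.

We claim that the set
$$I=\{c\ge c_0:\ c\nu\in\mu(\Y)\}$$
is compact. Choose a compact set $K\subset\Y$ with $\Ga K=\Y$. A number
$c\ge c_0$ belongs to $I$ if and only if $c\,\ga\nu\in\mu(K)$ for some
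$\ga\in\Ga$. In that case
$$|\ga\nu|\le c_0^{-1}\max_K|\mu|.$$
Since $\ga\nu$ is integral, it takes only finitely many values. Each of them
contributes a compact subset of $I$, which proves the claim.

Let $c_*=\max I$, and choose $y$ with $\mu(y)=c_*\nu$. Form $\s$ and $F$ at this
point, so that $\nu\in\s^\perp$. If $\mu|_F:F\to\s^\perp$ were a submersion at
$y$, its image would contain $c\nu$ for some $c>c_*$. Thus there is
$\eta\notin\s$ with $d(\mu_\eta|_F)(y)=0$. By Lemma \ref{moment},
$$0\ne\eta_Y(y)=\mu_\eta(y)R(y).$$
After rescaling $\eta$ we have $\eta_Y(y)=R(y)$. Both fields are $T$-invariant,
so they agree along $T\cdot y$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

We first record a consequence of \eqref{cartan}. If $\eta$ is rational and
$\mu_\eta$ has a critical point with nonzero value, then $\eta_Y$ is a nonzero
multiple of $R$ along the orbit of that point under the circle generated by
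$\eta$. This orbit is therefore a closed Reeb orbit. We will create such a
critical point in a way that survives perturbation.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\al$ be invariant. Take $y$ and $\eta$ as in Theorem \ref{thmA}, and put
$O=T\cdot y$. Along $O$ we have $\mu_\eta=1$ and $d\mu_\eta=0$.

The stabilizer $\Ga_0$ of the compact set $O$ in $\Ga$ is finite. For
$\ga\in\Ga_0$, the field generated by $\ga\eta$ also equals $R$ along $O$. By
averaging, we may assume that $\Ga_0$ fixes $\eta$.

Choose a metric invariant under the compact group generated by $T$ and $\Ga_0$.
Let $W$ be a small invariant tubular neighbourhood of $O$, on which
$\mu_\eta>1/2$, and which is disjoint from $\ga W$ for $\ga\notin\Ga_0$. Let
$\delta$ be the squared distance to $O$. Let $\chi$ be an invariant function,
supported in $W$ and equal to $1$ near $O$.

The fixed subspace of $\Ga_0$ is rational, so it contains rational vectors
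$\eta'$ arbitrarily close to $\eta$. For such an $\eta'$ and a small
$\epsilon>0$, define on $W$
$$u=1+\chi\left(\frac{\mu_{\eta'}}{\mu_\eta+\epsilon\delta}-1\right).$$
Extend $u$ to $\Ga W$ by invariance, and by $1$ elsewhere. Then $\al'=\al/u$ is
an invariant contact form. It converges to $\al$ in $C^\infty$ as
$\eta'\to\eta$ and $\epsilon\to0$.

Near $O$ we have
$$\al'(\eta'_Y)=\mu_\eta+\epsilon\delta .$$
This function is critical along $O$, with value $1$. Its normal Hessian is that
of $\mu_\eta$ plus $2\epsilon$ times the metric. By $T$-invariance, it is
nondegenerate along all of $O$ except for finitely many values of $\epsilon$,
which we avoid.

Now let $\al''$ be any invariant contact form sufficiently $C^2$-close to
$\al'$. By the implicit function theorem, the critical points of
$\al''(\eta'_Y)$ along the small discs normal to $O$ form a compact submanifold
near $O$. A maximum of the function on this submanifold is a critical point in
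$\Y$, with value close to $1$. Hence $\al''$ has a closed Reeb orbit.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

Put $G=\G(\R)^0$, with Lie algebra $\g$. After replacing $Y$ by a finite cover,
we may assume that $\Ga\subset G$ and that $\Ga$ is Zariski dense in $\G$. We
divide the proof into four steps.

\subsection{The frequency map}

The quotient $\B=\Y/T$ is a connected analytic manifold of dimension $k-1$. The
group $\Ga$ acts on it properly and cocompactly. Fix a $\Ga$-invariant
Riemannian metric on $\B$, which is necessarily complete. Fix also a finite
union $K$ of closed analytic coordinate balls with $\Ga K=\B$.

By Lemma \ref{moment}, the map $(c,b)\mapsto c\,\mu(b)$ is a local
diffeomorphism from $\R_{>0}\times\B$ to $V$. There is therefore a unique
analytic map $\xi:\B\to\t$ such that
\begin{equation}\label{freq}
\lg\mu,\xi\rg=1,\qquad\lg d\mu,\xi\rg=0,\qquad\lg\mu,d\xi\rg=0 .
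\end{equation}
The third identity follows from the first two. The map $\xi$ is
$\Ga$-equivariant. By Lemma \ref{moment}, the Reeb flow on the torus over $b$ is
generated by $\xi(b)$. Our goal is to show that $\xi(b)$ has rational direction
for a dense set of points $b$.

Let $r$ be the maximal rank of $d\xi$, and let $U$ be the open dense set where it
is attained. Near $b\in U$, the map $\xi$ is a submersion onto an
$r$-dimensional analytic submanifold of $\t$. We denote the germ of this
submanifold by $S_b$.

The set $\xi(\B\setminus U)$ has zero $r$-dimensional Hausdorff measure by the
Sard--Federer theorem \cite[3.4.3]{Fe}; it is empty if $r=0$. Thus almost every
$b$ satisfies
\begin{equation}\label{generic}
\xi(b)\notin\xi(\B\setminus U).
\end{equation}
For such a point, let $L$ be the component through $b$ of the fibre of $\xi$. It
is a closed submanifold of $\B$, contained in $U$, of dimension $k-1-r$. By the
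constant rank theorem, the germ $S_{b'}$ is the same for all $b'\in L$.

Write $\eta=\xi(b)$ and $S=S_b$. By \eqref{freq}, the immersion $\mu$ maps $L$
into the affine space
\begin{equation}\label{ruling}
A=\{m\in V:\ \lg m,\eta\rg=1,\ \lg m,T_\eta S\rg=0\}.
\end{equation}
This space has dimension $k-1-r$, so $\mu:L\to A$ is a local diffeomorphism.

\subsection{The monodromy along a fibre}

Let $\g$ act on $V$ and $\t$ by dual representations, so that
$\lg am,\zeta\rg=-\lg m,a\zeta\rg$. Set
$$\h=\{a\in\g:\ \lg a\mu,\xi\rg\equiv0\}.$$
This subspace is invariant under $\operatorname{Ad}\Ga$. By Zariski density it is
an ideal of the semisimple algebra $\g$. The corresponding connected subgroup
$H\subset G$ is the identity component of a real algebraic group.

Let $\mathbf N$ be the identity component of the Zariski closure of $\Ga\cap H$.
It is a connected normal $\Q$-subgroup of $\G$, hence semisimple, and it may be
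trivial. Put $N=\mathbf N(\R)^0$. Its Lie algebra $\n$ is contained in $\h$, and
$\Ga\cap N$ has finite index in $\Ga\cap H$.

\begin{lemma}\label{equiv}
For $a\in\h$ there is a vector field $X_a$ on $\B$ with $d\mu(X_a)=a\mu$ and
$d\xi(X_a)=a\xi$.
\end{lemma}

\begin{proof}
The image of $d\mu$ is the annihilator of $\xi$, so the first equation defines
$X_a$. Taking the exterior derivative of $\lg d\mu,\xi\rg=0$ shows that
$\lg d\mu(X),d\xi(X')\rg$ is symmetric in $X$ and $X'$. Differentiating
$\lg a\mu,\xi\rg=0$, we obtain for every $X$
$$\lg d\mu(X),d\xi(X_a)\rg=\lg a\mu,d\xi(X)\rg
=-\lg a\,d\mu(X),\xi\rg=\lg d\mu(X),a\xi\rg .$$
Both $d\xi(X_a)$ and $a\xi$ also annihilate $\mu$. Since $\mu$ and the image of
$d\mu$ span $V$, the two vectors are equal.
\end{proof}

We will use the structure $\R_{\mathrm{an}}$, generated by the semialgebraic sets
and the restrictions of analytic functions to compact cubes. It is o-minimal and
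has definable choice. Moreover, the domain of a definable map can be partitioned
into finitely many connected $C^1$ cells on which the map is $C^1$. See
\cite{DM}.

\begin{proposition}\label{cosets}
Suppose that $b$ satisfies \eqref{generic}, and let $L$ be the component through
$b$ of its fibre. There are $\ga_1,\dots,\ga_l\in\Ga$ such that, for
$\ga\in\Ga$,
$$L\cap\ga K\ne\emptyset\quad\Longrightarrow\quad
\ga^{-1}\in\ga_1N\cup\dots\cup\ga_lN .$$
\end{proposition}

\begin{proof}
Consider the set
$$\Sigma=\{g\in G:\ gS_b=S_{b'}\text{ for some }b'\in K\cap U\}.$$
It is definable in $\R_{\mathrm{an}}$. Indeed, $G$ is semialgebraic, only the
restriction of $\xi$ to finitely many compact coordinate balls is involved, and
equality of germs is expressed by a first-order formula.

If $\ga b'\in L$ with $b'\in K$, then $b'\in U$ and
$\ga S_{b'}=S_{\ga b'}=S_b$. Hence $\ga^{-1}\in\Sigma$. It suffices to show that
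$\Sigma$ lies in finitely many cosets $gH$. Each such coset that meets $\Ga$ does
so in a coset of $\Ga\cap H$, and therefore in finitely many cosets of
$\Ga\cap N$.

Choose $b'=b'(g)$ as a definable function of $g\in\Sigma$. Partition $\Sigma$
into finitely many connected $C^1$ cells on which this function is continuous.
Let $g_t$ be a $C^1$ curve in one cell.

Near $b'(g_0)$, the image of $\xi$ is an $r$-dimensional manifold $S'$. We may
write $S'=\Phi^{-1}(0)$, where $\Phi$ is an analytic submersion on a small ball
$D$. For small $t$, the germ $g_tS_b$ is a germ of $S'$. Choose a connected
neighbourhood $W\subset U$ of $b$ such that $g_t\xi(W)\subset D$ for all small
$t$. For each such $t$, the analytic function $\Phi\circ g_t\circ\xi$ vanishes
near $b$, and hence on all of $W$.

Differentiate at $t=0$. The vector $\dot g_0\xi$ is tangent to $S'$ at $g_0\xi$,
and this tangent space is $g_0(\operatorname{im}d\xi)$. Thus
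$a=g_0^{-1}\dot g_0$ satisfies $a\xi\in\operatorname{im}d\xi$ on $W$. By
\eqref{freq}, $\lg\mu,a\xi\rg=0$ on $W$, and by analyticity this holds on $\B$.
Therefore $a\in\h$. It follows that each cell is contained in one coset of $H$.
\end{proof}

\subsection{A complete radial field on the fibre}

Let $V_0\subset V$ be a nonempty Zariski open set with the following properties:
\begin{enumerate}
\item[(i)] $\dim\n m$ is constant on $V_0$;
\item[(ii)] for $m\in V_0$, the space $\n m$ is the common kernel of the
differentials at $m$ of the $N$-invariant polynomials;
\item[(iii)] for $m\in V_0$, every annihilator of $\n m$ has closed $N$-orbit.
\end{enumerate}
Property (iii) is our hypothesis. Property (ii) can be arranged by Rosenlicht's
theorem, which says that invariant rational functions separate generic orbits.
For a connected semisimple group, these functions are quotients of invariant
polynomials. See \cite{PV} for both facts.

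All three properties are unchanged when $m$ is rescaled, so we may take $V_0$ to
be a cone. Since $(c,b)\mapsto c\,\mu(b)$ is a local diffeomorphism,
$\mu(b)\in V_0$ for almost every $b$.

\begin{proposition}\label{tangent}
Suppose that $b$ satisfies \eqref{generic} and that $\mu(b)\in V_0$. Then
$$d\mu(\ker d\xi_b)\subset\n\,\mu(b).$$
\end{proposition}

\begin{proof}
Use the notation $\eta$, $S$, $L$ and $A$ of the first step. Since
$\n\subset\h$, the vector $\eta$ annihilates $\n\mu(b)$. By (iii), its orbit
$N\eta$ is closed.

A closed real orbit has a Zariski closed complexification \cite{Bi}. By
Matsushima's theorem \cite{PV}, its stabilizer is then reductive. Consequently,
the stabilizer $N_\eta$ has finitely many components, and its Lie algebra
$\n_\eta$ acts completely reducibly on $V$.

By Lemma \ref{equiv}, the linear vector fields defined by $\n$ are tangent to
$S$. Those in $\n_\eta$ vanish at $\eta$, so they preserve $T_\eta S$. Hence
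$\n_\eta$ preserves the annihilator $P\subset V$ of $T_\eta S$. It acts
trivially on the line $P/(P\cap\ker\eta)$. Complete reducibility gives a point
$m_0\in A$ annihilated by $\n_\eta$. In particular, $N_\eta m_0$ is finite.

Since $\mu:L\to A$ is a local diffeomorphism, there is a vector field $E$ on $L$
with
$$d\mu(E)=\mu-m_0 .$$
We claim that $E$ has bounded length. Write a point of $L$ as $z=\ga b'$ with
$b'\in K$. By Proposition \ref{cosets}, $\ga^{-1}=\ga_jn$ for some $j$ and some
$n\in N$. The vectors
\begin{equation}\label{bounded}
n\eta=\ga_j^{-1}\xi(b'),\qquad n\mu(z)=\ga_j^{-1}\mu(b')
\end{equation}
stay in fixed compact sets.

The orbit $N\eta$ is closed and homeomorphic to $N/N_\eta$. By the first
equation in \eqref{bounded}, $n$ lies in $CN_\eta$ for a fixed compact set
$C\subset N$. Thus $nm_0$ is bounded. The length of $E(z)$ is comparable,
uniformly in $z$, to
$$|\ga^{-1}(\mu(z)-m_0)|=|\mu(b')-\ga_jnm_0| ,$$
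which proves the claim.

The manifold $L$ is closed in the complete manifold $\B$. Hence the flow
$\phi_t$ of $E$ exists for all time, and
$$\mu(\phi_tz)=m_0+e^t(\mu(z)-m_0).$$

Let $f$ be an $N$-invariant polynomial on $V$. By the second equation in
\eqref{bounded}, $f$ is bounded on $\mu(L)$. For each $z\in L$, the polynomial
$c\mapsto f\bigl(m_0+c(\mu(z)-m_0)\bigr)$ is therefore bounded for $c>0$, so it
is constant. Thus $f\circ\mu=f(m_0)$ on $L$. Since $T_bL=\ker d\xi_b$, the
proposition follows from (ii).
\end{proof}

\subsection{Rational frequencies}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $W\subset\B$ be a nonempty open set. Choose $b\in W$ such that
\eqref{generic} holds, $\mu(b)\in V_0$, and $\dim\n\,\xi(b)$ is maximal. These
conditions hold almost everywhere. Put
$$p=\dim\n\,\mu(b),\qquad p'=\dim\n\,\xi(b).$$

By Lemma \ref{equiv}, the map $d\xi\circ d\mu^{-1}$ sends $\n\mu(b)$ onto
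$\n\xi(b)$. By Proposition \ref{tangent}, its kernel on $\n\mu(b)$ is all of
$d\mu(\ker d\xi_b)$. Hence
\begin{equation}\label{count}
k-1-r=p-p' .
\end{equation}

Shrink $W$ around $b$ so that $\xi(W)$ is an $r$-dimensional submanifold on which
$\dim\n\xi=p'$. By \eqref{freq}, $\xi(b)$ is not tangent to this submanifold.
After a further shrinking, the cone $\mathcal S=\R_{>0}\,\xi(W)$ is a
submanifold of dimension $r+1$.

Consider the two manifolds
\begin{align*}
\mathcal E&=\{(m,\zeta):\ m\in V_0,\ \lg\n m,\zeta\rg=0\},\\
\mathcal M&=\{(m,\zeta):\ m\in V_0,\ \zeta\in\mathcal S,\ \lg\n m,\zeta\rg=0\}.
\end{align*}
The first is a vector bundle over $V_0$, of total dimension $2k-p$. The second
is an open subset of a vector bundle of rank $k-p'$ over $\mathcal S$, and it
contains $(\mu(b),\xi(b))$. By \eqref{count},
$$\dim\mathcal M=(r+1)+(k-p')=2k-p .$$
Therefore $\mathcal M$ is a nonempty open subset of $\mathcal E$.

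The algebra $\n$ is defined over $\Q$. The fibre of $\mathcal E$ over a rational
point of $V_0$ is thus a rational subspace, and the rational points are dense in
$\mathcal E$. It follows that $\mathcal M$ contains a point $(m,\zeta)$ with
$\zeta\in\Q^k$. We have $\zeta=c\,\xi(b')$ for some $c>0$ and $b'\in W$, so every
Reeb orbit on the torus over $b'$ is closed. Since $W$ was arbitrary, the closed
orbits are dense in $Y$.
\end{proof}

\end{document}
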